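\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}

\begin{document}
\title[Cylindric Hecke modules]{Cylindric Hecke modules and Gromov-Witten invariants of cominuscule varieties}
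\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korff constructed virtual characters of type $A$ Hecke algebras whose restriction coefficients are the Gromov-Witten invariants of Grassmannians. We extend this result to all cominuscule flag varieties and replace the virtual characters by simple modules over level one quiver Hecke algebras of Langlands dual affine type. Conversely, we prove that no other flag variety arises from such simple modules. For Lagrangian and maximal orthogonal Grassmannians our formula describes the semisimple restrictions of modules over Hecke-Clifford superalgebras at roots of unity, and it lifts to explicit virtual characters at generic parameter. The main tool is the principal Heisenberg subalgebra, which governs both the coproduct of characters and the quantum product of Schubert classes.
\end{abstract}
\maketitle

\section{Introduction}\noindent
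Non-negative structure constants often have two explanations, one counting points and one counting modules. The model case is that of the Littlewood-Richardson coefficients, which are intersection numbers on Grassmannians as well as restriction multiplicities for symmetric groups and their Hecke algebras. It is natural to ask how much of this survives when points are replaced by rational curves and the Grassmannian by another homogeneous space.

Let $X=G/P$ be a flag variety. Its small quantum cohomology ring $qH^*(X)$ has the graded basis $\cB=\{q^d\sigma_w\}$, where $\sigma_w$ is a Schubert class and $d\ge0$. We write $|b|$ for the degree of $b\in\cB$ and
\[
b'\star b''=\sum_{b\in\cB}C^{b}_{b'b''}\,b\,.
\]
The $C^b_{b'b''}$ are the 3-point genus zero Gromov-Witten invariants. For $X=\Gr_k(\C^n)$, Korff \cite[Thm 1.1]{Ko} found virtual characters $\chi_t^b$ of the generic Hecke algebras of type $A$ with
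\begin{equation}\label{korff}
\Res\chi_t^{b}=\sum_{b',b''}C^b_{b'b''}\;\chi_t^{b'}\otimes\chi_t^{b''}\,,
\end{equation}
where $\Res$ is the sum of the restrictions to all two-block parabolic subalgebras. He proposed to extend this to Hecke algebras of other types and to more varieties. The mere existence of virtual characters is too weak a requirement here. Every $qH^*(X)$ is a graded quotient of a tensor power of the ring of symmetric functions, and dualising any such surjection gives a formula like \eqref{korff}. We therefore ask for \emph{irreducible} characters, and we determine exactly when they exist.

Call an affine Cartan matrix $A$ \emph{admissible} if it is symmetric or of twisted type, and let $\Lambda$ be a fundamental weight of level one. Let $R_m$ be the quiver Hecke algebra of $A$ on $m$ strands and $R_m^\Lambda$ its cyclotomic quotient \cite{KL,Ro}. Denote by $\cR\supset\cR^\Lambda$ their complexified Grothendieck groups, summed over $m$. We shall see that there is a unique graded projection $\rho:\cR\to\cR^\Lambda$ which does not distinguish between forgetting the first and forgetting the last strand. Then
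\[
\Delta=(1\otimes\rho)\circ\Res
\]
is a cocommutative coproduct on $\cR^\Lambda$. In type $A^{(1)}_{n-1}$ it is the usual restriction for the Hecke algebras at an $n$th root of unity.

Recall that the cominuscule varieties are the Grassmannians, the Lagrangian and maximal orthogonal Grassmannians, the quadrics, $E_6/P_1$ and $E_7/P_7$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X=G/P$ be a flag variety.

{\rm(i)} Suppose that $X$ is cominuscule. Let $A$ be the transpose of the untwisted affine Cartan matrix of $G$, and $\Lambda$ the fundamental weight at the node of $P$. There are pairwise non-isomorphic simple $R^\Lambda_{|b|}$-modules $L^b$, $b\in\cB$, such that the classes $\chi^b=c(b)[L^b]$ satisfy
\begin{equation}\label{main}
\Delta\chi^b=\sum_{b',b''\in\cB}C^b_{b'b''}\;\chi^{b'}\otimes\chi^{b''}\,.
\end{equation}
The dimension of $L^b$ is the number of standard cylindric tableaux of shape $b$. The factor $c(b)$ is an explicit power of $2$, equal to $1$ if $G$ is simply laced.

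{\rm(ii)} Conversely, suppose that \eqref{main} holds for some admissible $A$, some $\Lambda$ of level one, and nonzero multiples $\chi^b$ of the classes of pairwise non-isomorphic simple $R^\Lambda_{|b|}$-modules. Then $X$ is isomorphic to a cominuscule variety.
\end{theorem}

For Grassmannians, $\chi^b$ is the specialisation of $\chi^b_t$ at a primitive $n$th root of unity, and \eqref{main} is the specialisation of \eqref{korff}; see Proposition \ref{prop:typeA}.

\subsection{Hecke-Clifford algebras and isotropic Grassmannians}
For the two other families of cominuscule Grassmannians the coproduct is again a restriction functor. Fix $n\ge2$. Let $\cP_n$ be the set of partitions with parts at most $n$ in which only the part $n$ may be repeated. Write $\lambda\in\cP_n$ as $(n^d,\bar\lambda)$ with $\bar\lambda_1<n$, and set $g(\lambda)=2d+\ell(\bar\lambda)$. The bases $\cB$ of $\LG=\LG(n-1,2n-2)$ and $\OG=\OG(n+1,2n+2)$ consist respectively of the elements
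\[
\sigma[\lambda]=q^d\sigma_{\bar\lambda}\qquad\text{and}\qquad\tau[\lambda]=\tau_n^d\,\tau_{\bar\lambda}\,,\qquad\lambda\in\cP_n\,.
\]
Here $\sigma_\nu,\tau_\nu$ are the Schubert classes, and $\tau_n^2=q$ in $qH^*(\OG)$. We denote the structure constants by $C^\lambda_{\mu\nu}(\LG)$ and $C^\lambda_{\mu\nu}(\OG)$.

\begin{theorem}\label{thm:HC}
The Hecke-Clifford superalgebras at a primitive $4n$th root of unity have simple supermodules $D^\lambda$, $\lambda\in\cP_n$, with the following properties.

{\rm(i)} The restriction of $D^\lambda$ to any two-block parabolic subalgebra is semisimple. If $M^\lambda$ is the sum of $2^{\lfloor g(\lambda)/2\rfloor}$ copies of $D^\lambda$, then, up to parity shifts of simple summands,
\[
\Res M^\lambda\cong\bigoplus_{\mu,\nu\in\cP_n}(M^\mu\otimes M^\nu)^{\oplus C^\lambda_{\mu\nu}(\OG)}\,.
\]

{\rm(ii)} The classes $2^{-\lceil g(\lambda)/2\rceil}[D^\lambda]$ have the restriction coefficients $C^\lambda_{\mu\nu}(\LG)$.

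{\rm(iii)} Each $[M^\lambda]$ is the specialisation of a unique virtual character of the generic Hecke-Clifford superalgebra, given explicitly by \eqref{lift} and \eqref{psi}. These virtual characters have the restriction coefficients $C^\lambda_{\mu\nu}(\OG)$.
\end{theorem}

One cannot expect such a statement about restriction functors for every cominuscule variety. In Proposition \ref{prop:quadric} we show that for even quadrics of dimension at least six no tower of ordinary algebras has the Gromov-Witten invariants as restriction multiplicities of simple modules. We do not know whether some tower exists for the two exceptional varieties.

\subsection{Cylindric positivity and the quantum Satake correspondence}
In terms of symmetric functions, \eqref{korff} is a form of McNamara's conjecture on cylindric Schur functions \cite{McN}, proved by Lee \cite{Lee}; see also \cite{KP,Do}. Cylindric Grothendieck polynomials and the quantum $K$-theory of Grassmannians are treated in \cite{GKM}. For the other flag varieties of type $A$, the affine Schur functions provide virtual characters \cite{Lam,LS}. The description by modules in type $A$ is essentially due to Goodman and Wenzl \cite{GW}; see also \cite{BNS}.

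The simple modules we use belong to known families. The $L^b$ are homogeneous in the sense of Kleshchev and Ram \cite{KR}, and their shapes are the quantum shapes of \cite{BCP}, which are related to Green's full heaps \cite{Gr}. The $D^\lambda$ are among the completely splittable modules classified by Chen and Wan \cite{CW}. Edie-Michell and Wenzl \cite{EW} used Hecke-Clifford algebras at roots of unity to find fusion rules for the defining object in categories attached to conformal embeddings. What is new here is the computation of all coproduct coefficients as Gromov-Witten invariants outside type $A$, together with the converse.

On the geometric side, Golyshev and Manivel \cite{GM} proved that the centraliser of Kostant's cyclic element acts by quantum multiplication on a minuscule variety. Their proof is case by case and uses a computer for $E_6$ and $E_7$. We need this for twisted affine algebras as well. Proposition \ref{prop:mult} gives a uniform proof, which combines the equivariant Chevalley formula (compare \cite{LT}) with the dressing argument of Drinfeld and Sokolov \cite{DS}.

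\subsection{Outline of the article}
Section 2 collects the results we quote and defines cylindric tableaux. Section 3 identifies both the coproduct and the quantum product in terms of the Heisenberg subalgebra. Section 4 constructs the modules $L^b$ and proves Theorem \ref{thm:main}. Section 5 treats Hecke and Hecke-Clifford algebras and proves Theorem \ref{thm:HC}.

\smallskip\noindent{\bf Notation}. We work over $\C$ unless stated otherwise. Modules over Hecke algebras are finite-dimensional, duals are graded duals, and cohomological degrees are halved.

\section{Preliminaries}

\subsection{The principal Heisenberg subalgebra}
Let $A=(a_{ij})_{i,j\in I}$ be admissible. Let $\g$ be its derived Kac-Moody algebra modulo the centre, with Chevalley generators $E_i,H_i,F_i$ and $[H_i,F_j]=-a_{ij}F_j$. We grade $\g$ by $\deg F_i=1=-\deg E_i$. Let $\mathfrak n$ be the subalgebra generated by the $F_i$ and $U$ its enveloping algebra. For $\Lambda=\Lambda_\kappa$ of level one, the integrable highest weight module is, as a $U$-module,
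\[
V=U\big/\textstyle\sum_i UF_i^{\,1+\delta_{i\kappa}}\,.
\]
Set $F=\sum_iF_i$, let $\tilde\s$ be the centraliser of $F$ in $\g$, and put $\s=\tilde\s\cap\mathfrak n$. We call $A$ \emph{simply laced} if all $a_{ij}\ge-1$.

\begin{theorem}[\cite{KKLW}, {\cite[Ch.~14]{Kac}}]\label{thm:kac}
{\rm(i)} The algebra $\tilde\s$ is abelian and $\g=\tilde\s\oplus[F,\g]$.
{\rm(ii)} The natural map $U(\s)\to V$ is bijective.
{\rm(iii)} If $A$ is not simply laced, then $\s$ is concentrated in odd degrees. In type $D_n^{(2)}$ it has dimension one in each positive odd degree.
\end{theorem}

\subsection{Hecke algebras and their characters}
We treat three cases at once. In each there are algebras $\hat\cH_m$ with parabolic subalgebras $\hat\cH_{m'}\otimes\hat\cH_{m''}$ and with level one quotients $\cH_m$.
\begin{itemize}
\item[(K)] $\hat\cH_m=R_m$ and $\cH_m=R_m^\Lambda$. We consider modules on which the polynomial generators act nilpotently.
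\item[(H)] The affine and finite Hecke algebras of type $A$ at a primitive $n$th root of unity, $n\ge2$. Here $A=A^{(1)}_{n-1}$ and $\kappa=0$.
\item[(C)] The affine and finite Hecke-Clifford superalgebras at a primitive $4n$th root of unity $v$, in the conventions of \cite{BK,Ts}. Here $A=D^{(2)}_n$, $I=\{0,\dots,n-1\}$, $a_{01}=a_{n-1,n-2}=-2$ and $\kappa=0$. For $n=2$ this means $A_1^{(1)}$.
\end{itemize}
In (H) and (C) we consider integral modules; these include all $\cH_m$-modules. The subalgebra of $\hat\cH_m$ generated by the Hecke generators $T_j$ and, in (C), the Clifford generators $C_j$ maps isomorphically onto $\cH_m$. In (C) modules are supermodules, and we identify a module with its parity shift. In all cases $\cR$ and $\cR^\Lambda$ denote the complexified Grothendieck groups of the $\hat\cH_m$ and the $\cH_m$, and $[M']\otimes[M'']$ is identified with $[M'\otimes M'']$.

Each module is a direct sum of generalised weight spaces $M_\bi$, $\bi=i_1\cdots i_m\in I^m$. We call $\bi$ a \emph{word} of $M$ if $M_\bi\ne0$. The \emph{content} of a word records how often each letter occurs; all words of a simple module have the same content. Put $F_\bi=F_{i_m}\cdots F_{i_1}$. Let $e_iM$ be the sum of the $M_\bi$ with $i_m=i$, viewed as an $\hat\cH_{m-1}$-module, and let $\varepsilon_i(M)$ be the largest $r$ with $e_i^rM\neq0$.

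\begin{theorem}\label{thm:cat}
{\rm(i)} The rule $[M](F_\bi)=\dim M_\bi$ identifies $\cR$ with $U^*$ and $\cR^\Lambda$ with $V^*\subset U^*$.

{\rm(ii)} Let $L$ be simple and $\varepsilon=\varepsilon_i(L)\ge1$. Then $e_i^\varepsilon L$ is a direct sum of copies of one simple module, and this module together with $i$ and $\varepsilon$ determines $L$.

{\rm(iii)} If $\varepsilon=1$, then $e_iL$ is simple over $\hat\cH_{m-1}\otimes\hat\cH_1$.
\end{theorem}
See \cite{KL,LV,KK} for (K), \cite{Ar,Gro} for (H), and \cite{BK,Ts} for (C). In case (C) these sources count multiplicities of simple $\hat\cH_1^{\otimes m}$-modules instead of dimensions. The two differ by a factor depending only on the content, which does not affect (i). Note that $[e_iM](u)=[M](F_iu)$.

We call a simple module \emph{completely splittable} if none of its words has two equal adjacent letters.

\begin{lemma}\label{lem:cs}
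Let $L,L'$ be simple.

{\rm(i)} If $e_iL$ and $e_iL'$ are nonzero and all their composition factors are isomorphic to one simple module, then $L\cong L'$.

{\rm(ii)} If $L$ is completely splittable and $\bi$ is a word of $L$, then $\dim L_\bi=1$ in cases {\rm(K)} and {\rm(H)}. In case {\rm(C)} we have $\dim L_\bi=2^{m-\lfloor g/2\rfloor}$, where $g$ is the number of letters of $\bi$ equal to $0$ or $n-1$.
\end{lemma}
\begin{proof}
In (i) we have $\varepsilon_i(L)=\varepsilon_i(L')$, and Theorem \ref{thm:cat}(ii) applies. In (ii), repeated use of Theorem \ref{thm:cat}(iii) shows that $L_\bi$ is simple over $\hat\cH_1^{\otimes m}$. Such modules have the stated dimensions; for (C) see \cite[\S2]{CW}.
\end{proof}

\subsection{The Chevalley formula and cylindric tableaux}\label{sec:chev}
Let $X=G/P$ be cominuscule. Let $\alpha_i$, $i\in I\setminus\{0\}$, be the simple roots of $G$, let $\theta$ be the highest root, and set $\alpha_0=-\theta$. The matrix in Theorem \ref{thm:main}(i) is $a_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$, and it is admissible. The node $\kappa$ of $P$ has coefficient one in $\theta$, so $\Lambda_\kappa$ has level one.

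Let $\omega$ be the fundamental coweight at $\kappa$. We label the Schubert classes by the orbit $W\omega$, writing $\sigma_\mu=\sigma_w$ for $\mu=w\omega$. Then $\langle\alpha,\mu\rangle\in\{0,\pm1\}$ for all roots $\alpha$. Moreover $|\sigma_\mu|=\hgt(\omega-\mu)$ and $|q|=1+\hgt\theta^\vee$, where $\hgt$ is the height in the coroot lattice. Put $c_i=(\theta,\theta)/(\alpha_i,\alpha_i)\in\{1,2\}$. Define $q$-linear operators on $qH^*(X)[q^{-1}]$ by $H_i\sigma_\mu=\langle\alpha_i,\mu\rangle\sigma_\mu$ and
\begin{align*}
F_i\sigma_\mu&=c_i\,q^{\delta_{i0}}\,\sigma_{\mu-\alpha_i^\vee}&&\text{if }\langle\alpha_i,\mu\rangle=1,\\
E_i\sigma_\mu&=c_i^{-1}q^{-\delta_{i0}}\,\sigma_{\mu+\alpha_i^\vee}&&\text{if }\langle\alpha_i,\mu\rangle=-1,
\end{align*}
with value zero in the other cases. The following is a reformulation of known results; compare \cite{CMP,LT}.

\begin{lemma}\label{lem:chev}
These operators define a representation of $\g$, and $F$ acts as quantum multiplication by the divisor class $h$. The torus-equivariant parameters can be identified with the coordinates of an element $y\in\g_0$ in such a way that equivariant quantum multiplication by $h$ is $F+y$ plus a scalar.
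\end{lemma}
\begin{proof}
For $i\ne j$, each of $E_iF_j\sigma_\mu$ and $F_jE_i\sigma_\mu$ vanishes unless $a_{ij}=0$, $\langle\alpha_i,\mu\rangle=-1$ and $\langle\alpha_j,\mu\rangle=1$. In that case they agree. The other Chevalley relations are immediate, and the Serre relations follow from $\mathfrak{sl}_2$-theory since $E_i^2=F_i^2=0$. The centre acts by zero because of the linear relation among the $\alpha_i$.

For a root $\alpha$ put $k_\alpha=(\theta,\theta)/(\alpha,\alpha)$. By \cite[Thm 10.1]{FW}, $h\star\sigma_\mu$ is the sum of those terms $k_\alpha q^d\sigma_{\mu-\alpha^\vee}$, with $\langle\alpha,\mu\rangle=1$ and $d\in\{0,k_\alpha\}$, which have the correct degree. The degree condition reads $\hgt\alpha^\vee+d|q|=1$. For $d=0$ it says that $\alpha$ is simple. For $d=1$ the root $\alpha$ is long, and it says that $\alpha=-\theta$. For $d=2$ it has no solution, since $2|q|-1$ exceeds the height of every coroot. Hence $h\star\sigma_\mu=F\sigma_\mu$.

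By \cite{Mi}, the equivariant product has just one more term, $\pm(\varpi-w\varpi)\sigma_w$, where $\varpi$ is the fundamental weight of $G$ at $\kappa$. An invariant form identifies $\varpi$ with a multiple of $\omega$, which gives the last claim.
\end{proof}

A \emph{standard cylindric tableau} of shape $b\in\cB$ is a word $\bi$ such that $F_\bi1$ is a nonzero multiple of $b$. For Grassmannians these words encode the usual standard tableaux on the cylinder. Every $b$ has a tableau: the $F_i$ with $i\ne0$ lead from $1$ to every Schubert class, and $q=F_0\sigma_{\omega-\theta^\vee}$. A tableau with $m_i$ letters $i$ has shape $q^{m_0}\sigma_\mu$, where $\mu=\omega-\sum_{i\in I}m_i\alpha_i^\vee$. So shape and content determine each other, and
\[
F_\bi1=c(b)\,b\qquad\text{with}\qquad c(b)=\textstyle\prod_ic_i^{m_i}\,.
\]

\section{A Heisenberg description of coproduct and quantum product}

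\subsection{The coproduct}
Set $Z=U(\s)$, a polynomial ring.

\begin{lemma}\label{lem:centraliser}
The centraliser of $F$ in $U$ is $Z$.
\end{lemma}
\begin{proof}
Put $\mathfrak m=\mathfrak n\cap[F,\g]$. By Theorem \ref{thm:kac}(i) we have $\mathfrak n=\s\oplus\mathfrak m$, and $\ad F$ maps $\mathfrak m$ injectively to itself. Let a variable $z$ act as $\ad F$. Then $\mathfrak m$ is a torsion-free graded $\C[z]$-module which is bounded below, hence free. So $\mathfrak m^{\otimes k}$ is free over $\C[z_1,\dots,z_k]$, and $\ad F=z_1+\dots+z_k$ is injective on it for $k\ge1$. Symmetrisation identifies $U$ with $\bigoplus_kS(\s)\otimes S^k(\mathfrak m)$ as an $\ad F$-module. The kernel of $\ad F$ is therefore the summand with $k=0$, which is $Z$.
\end{proof}

Let $e,e':\cR\to\cR$ be the restrictions to the first and to the last $m-1$ strands. For $\xi\in\cR=U^*$ we have
\[
(e\xi)(u)=\xi(Fu),\qquad(e'\xi)(u)=\xi(uF),\qquad(\Res\xi)(u'\otimes u'')=\xi(u''u')\,.
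\]
In particular $\Res$ maps $\cR^\Lambda$ into $\cR^\Lambda\otimes\cR$.

\begin{proposition}\label{prop:rho}
There is a unique graded linear map $\rho:\cR\to\cR^\Lambda$ which is the identity on $\cR^\Lambda$ and satisfies $\rho e=\rho e'$. Under the identification $\cR^\Lambda=V^*\cong Z^*$, the map $\rho$ is restriction of linear forms to $Z$, and $\Delta=(1\otimes\rho)\Res$ is dual to the multiplication of $Z$. In cases {\rm(H)} and {\rm(C)}, $\Delta$ is induced by the restrictions from $\cH_m$ to $\cH_{m'}\otimes\cH_{m''}$.
\end{proposition}
\begin{proof}
A graded projection $\rho$ is the transpose of a graded section $\iota$ of $U\to V$. The condition $\rho e=\rho e'$ says that $F\iota(x)=\iota(x)F$ for all $x$. By Lemma \ref{lem:centraliser} this means $\iota(V)\subset Z$, and by Theorem \ref{thm:kac}(ii) there is exactly one such section. It follows that $(\Delta\xi)(z'\otimes z'')=\xi(z''z')$ for $z',z''\in Z$.

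In cases (H) and (C) let $\rho'$ be the restriction from $\hat\cH_m$ to its subalgebra $\cH_m$. It is the identity on $\cR^\Lambda$. The braid relations and the relations $T_jC_j=C_{j+1}T_j$ show that $T=T_1T_2\cdots T_{m-1}$ satisfies
\begin{equation}\label{shift}
TT_jT^{-1}=T_{j+1}\quad(j\le m-2),\qquad TC_jT^{-1}=C_{j+1}\quad(j\le m-1).
\end{equation}
So the copies of $\cH_{m-1}$ on the first and on the last $m-1$ strands are conjugate, and $\rho'e=\rho'e'$. Hence $\rho'=\rho$. On $\cR^\Lambda$ we have $\Delta=(\rho\otimes\rho)\Res$, and the last claim follows.
\end{proof}

\subsection{The quantum product}
Let $X$ be cominuscule and $A$ as in Section \ref{sec:chev}.

\begin{proposition}\label{prop:mult}
For all $z\in Z$ and $x\in qH^*(X)$ we have $z\cdot x=(z\cdot1)\star x$.
\end{proposition}
\begin{proof}
It suffices to show that each $p\in\s$ commutes with all operators of quantum multiplication. Regard the coordinates of $y\in\g_0$ as indeterminates. We construct a series $u=u_1+u_2+\cdots$, with $u_j\in\g[y]$ homogeneous of degree $j$ in $y$, such that
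\[
\exp(\ad u)(F+y)\in\tilde\s[[y]]\,.
\]
The part of degree $j$ of the left hand side is $[u_j,F]$ plus an expression in $y,u_1,\dots,u_{j-1}$. By Theorem \ref{thm:kac}(i) we can choose $u_j$ so that this part lies in $\tilde\s[y]$. Since $\tilde\s$ is abelian, $p(y)=\exp(-\ad u)\,p$ commutes with $F+y$.

Now let these elements act on the free module over the domain $\C[q^{\pm1}][[y]]$ spanned by the Schubert classes. The characteristic polynomial of $F+y$ has nonzero discriminant, because at $q=0$ its matrix is triangular with the distinct weights of $y$ on the diagonal. The commutant of $F+y$ is therefore commutative. By Lemma \ref{lem:chev} it contains all operators of equivariant quantum multiplication, so these commute with $p(y)$. Setting $y=0$ completes the proof.
\end{proof}

\section{Cylindric Hecke modules}

\subsection{Irreducibility}
Let $X$ be cominuscule, and consider any of the cases (K), (H), (C) in which the Cartan matrix and $\Lambda$ are those of $X$, up to relabelling the nodes. For $a,b\in\cB$ define $\chi^{b/a}\in U^*$ by
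\[
\chi^{b/a}(u)=\text{the coefficient of $b$ in $u\cdot a$},
\]
and set $\chi^b=\chi^{b/1}$. Since $F_i1=0$ for $i\ne\kappa$ and $F_\kappa^21=0$, we have $\chi^b\in V^*=\cR^\Lambda$. The value $\chi^b(F_\bi)$ is $c(b)$ if $\bi$ is a tableau of shape $b$, and zero otherwise.

\begin{proposition}\label{prop:simple}
Each $\chi^b$ is a nonzero multiple of the class of a completely splittable simple module $L^b$. The words of $L^b$ are the tableaux of shape $b$. In cases {\rm(K)} and {\rm(H)} we have $\chi^b=c(b)[L^b]$.
\end{proposition}
\begin{proof}
We use induction on $|b|$, the case $b=1$ being trivial. Call $i$ \emph{removable} if $F_ib_i=c_ib$ for some $b_i\in\cB$, which is then unique. We have $e_i\chi^b=c_i\chi^{b_i}$ if $i$ is removable, and $e_i\chi^b=0$ otherwise. Moreover $e_i^2\chi^b=0$, since $F_i^2$ acts by zero.

Expand $\chi^b$ in classes of simple modules and let $S$ be the set of those which occur. Let $\varepsilon$ be the maximum of $\varepsilon_i$ on $S$. By Theorem \ref{thm:cat}(ii) there is no cancellation in $e_i^\varepsilon\chi^b$, so $\varepsilon\le1$. For the same reason, the simple modules occurring in $e_i\chi^b$ are in bijection with the $L\in S$ such that $e_iL\neq0$. By induction there is exactly one such $L=L_i$ if $i$ is removable, and none otherwise. Thus $S$ consists of the $L_i$, and $[e_iL_i]$ is a nonzero multiple of $\chi^{b_i}$.

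Let $i\ne j$ be removable and $b=q^d\sigma_\mu$. Then $\langle\alpha_i,\mu\rangle=\langle\alpha_j,\mu\rangle=-1$. From $\langle\alpha_j,\mu+\alpha_i^\vee\rangle\ge-1$ we get $a_{ji}=0$. Hence $j$ is removable from $b_i$; if $j=0$, note that $b_i$ and $b$ contain the same power of $q$. So $e_je_i[L_i]\ne0$. As $F_i$ and $F_j$ commute, this gives $e_j[L_i]\neq0$ and therefore $L_i=L_j$.

We have shown that $S$ has a single element. No tableau has two equal adjacent letters, and the last claim follows from Lemma \ref{lem:cs}(ii).
\end{proof}

\subsection{The coalgebra of cylindric modules}
The next statement is the cominuscule analogue of cylindric Schur positivity.

\begin{corollary}\label{cor:skew}
For $a,b\in\cB$ we have $\rho\,\chi^{b/a}=\sum_{a'\in\cB}C^b_{aa'}\,\chi^{a'}$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:rho} it suffices to evaluate both sides at $z\in Z$. By Proposition \ref{prop:mult} we have $z\cdot a=(z\cdot1)\star a=\sum_{a'}\chi^{a'}(z)\,a'\star a$. Take the coefficient of $b$.
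\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
The modules are given by Proposition \ref{prop:simple}. They are pairwise non-isomorphic because their contents differ. By definition $\Res\chi^b=\sum_a\chi^a\otimes\chi^{b/a}$. Applying $1\otimes\rho$ and Corollary \ref{cor:skew} gives \eqref{main}.
\end{proof}
The same argument proves \eqref{main} in cases (H) and (C).

\subsection{Other flag varieties}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Denote the simple modules by $L^b$. As $\cR^\Lambda$ has dimension one in degree one, $X$ has a single Schubert divisor class $h$. So we may assume that $G$ is simple and $P$ is maximal. The varieties $B_r/P_r$, $C_r/P_1$ and $G_2/P_1$ are isomorphic to cominuscule ones, namely to an orthogonal Grassmannian, a projective space and a quadric. It therefore suffices to show that $P$ is minuscule or cominuscule, or that $X=G_2/P_1$.

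Say that $b$ \emph{covers} $a$ if $b$ occurs in $h\star a$. A Schubert class covers only Schubert classes, and on these we obtain the covering relation of the Bruhat order on $W^P$. The component of $\Delta$ of bidegree $(m-1,1)$ is given by $e=\sum_ie_i$. Hence the composition factors of $eL^b$ are exactly the $L^a$ such that $b$ covers $a$. Define the content of $b$ to be that of $L^b$. For $b\ne b'$ we have two rules.
\begin{itemize}
\item[Rule 1.] Suppose that $b$ and $b'$ cover $a$, and that neither covers another element with the content of $a$. Then $b$ and $b'$ have different contents. This is Lemma \ref{lem:cs}(i).
\item[Rule 2.] Suppose that $b$ and $b'$ both cover two elements $a,a'$ of different contents. Then $b$ and $b'$ have the same content, namely the componentwise maximum of those of $a$ and $a'$.
\end{itemize}

\emph{Step 1: $X$ is not the adjoint variety $G_2/P_2$.} This variety has one Schubert class $\sigma_r$ in each degree $r\le5$, and $|q|=3$. The quantum Chevalley formula gives
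\begin{align*}
h\star\sigma_2&=2\sigma_3+q,& h\star\sigma_3&=3\sigma_4+qh,\\
h\star\sigma_4&=\sigma_5+q\sigma_2,& h\star\sigma_5&=q\sigma_3+2q^2.
\end{align*}
The set $\cB$ has one element of degree $2$. In each degree $3,4,5,6$ it has two elements, and they cover a common element. Rule 1 shows successively that in each of these degrees the two contents differ. But $q\sigma_3$ and $q^2$ both cover $\sigma_5$ and $q\sigma_2$, which contradicts Rule 2.

\emph{Step 2: the case where $A$ is not simply laced.} The $\chi^b$ are linearly independent, so the transpose of \eqref{main} is a surjection of graded rings $Z\to qH^*(X)$. By Theorem \ref{thm:kac}(iii), $H^*(X)$ is generated in odd degrees. In particular there is only one Schubert class of degree two, which means that the node of $P$ is an end node of the Dynkin diagram. In the classical types every end node is minuscule or cominuscule. In view of Step 1 it remains to exclude
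\[
E_6/P_2,\quad E_7/P_1,\quad E_7/P_2,\quad E_8/P_1,\quad E_8/P_2,\quad F_4/P_1,\quad F_4/P_4,\quad E_8/P_8\,.
\]
In the first seven cases $W_P$ has a basic invariant of degree $4$ and $W$ has none. In the last case the same holds in degree $6$. By Borel's presentation $H^*(X)$ then needs a generator of even degree, a contradiction.

\emph{Step 3: the case where $A$ is simply laced.} We claim that $L^b$ is completely splittable for every Schubert class $b$. Let $b$ be a counterexample of least degree. If $a$ is a Schubert class of smaller degree, then each word $\bk$ of $L^a$ has multiplicity one and determines $a$. This follows from Lemma \ref{lem:cs} by induction on the length of $\bk$. We write $a=\langle\bk\rangle$. Passing to prefixes then identifies the words of $L^b$ with the maximal chains of the Bruhat interval $[1,b]$.

Let $N(\bi)=\dim L^b_\bi$. By minimality, equal adjacent letters can occur only at the end of a word of $L^b$. No word begins with $ii$, since $F_i^2$ kills the highest weight vector of $V$. So $L^b$ has a word $\bk jii$ with $j\ne i$, whereas $N(\bk iij)=0$. This rules out $a_{ij}=0$. Hence $a_{ij}=-1$, and the Serre relation gives
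\[
N(\bk jii)=2N(\bk iji)>0\,.
\]
The numbers $N(\bk jii)$ and $N(\bk iji)$ are the multiplicities of $L^{\langle\bk ji\rangle}$ and $L^{\langle\bk ij\rangle}$ in $e_iL^b$. They differ, so $\langle\bk ji\rangle\ne\langle\bk ij\rangle$. Thus the interval $[\langle\bk\rangle,b]$ of length three has exactly two maximal chains, labelled $jii$ and $iji$, and they share no interior element. But intervals in $W^P$ are shellable \cite{BW}, so the interior of an interval of length three is connected. This contradiction proves the claim.

It follows that $e_iL^b$ is simple or zero for every Schubert class $b$. So the elements covered by $b$ have distinct contents. By Rules 1 and 2, no two elements of $W^P$ can cover the same two elements.

Suppose that a reduced word of an element of $W^P$ contains one side $sts\cdots$ of a braid relation of length at least three. Let $w$ be the product of the letters following it. Since $W^P$ is closed under taking suffixes of reduced words, it contains $sw,tw,stw,tsw$. The last two both cover the first two, which we have excluded. Hence all elements of $W^P$ are fully commutative. By Stembridge's classification \cite[\S\S6--7]{St}, this happens only if $P$ is minuscule or cominuscule or $G=G_2$. Together with Step 1 this completes the proof.
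\end{proof}

\section{Hecke and Hecke-Clifford algebras}

\subsection{Semisimplicity and the case of Grassmannians}

\begin{lemma}\label{lem:ss}
In cases {\rm(H)} and {\rm(C)}, the restriction of $L^b$ to $\cH_{m'}\otimes\cH_{m''}$ is semisimple.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:cat}(ii), the restriction of $L^b$ to $\cH_{m-1}$ is a direct sum of copies of the $L^{b_i}$. By induction, the subalgebra $\cH_r$ on the first $r$ strands acts semisimply for every $r$. By \eqref{shift}, the copy of $\cH_{m''}$ on the last $m''$ strands is conjugate to that on the first $m''$ strands. So both tensor factors act through semisimple quotients. Over $\C$ a tensor product of semisimple superalgebras is semisimple.
\end{proof}

We can now relate our modules to \eqref{korff}. As noted in the introduction, this case is essentially known.

\begin{proposition}\label{prop:typeA}
Let $X=\Gr_k(\C^n)$. At a primitive $n$th root of unity the virtual character $\chi^b_t$ specialises to $[L^b]$, and
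\[
\Res L^b\cong\bigoplus_{b',b''}(L^{b'}\otimes L^{b''})^{\oplus C^b_{b'b''}}\,.
\]
\end{proposition}
\begin{proof}
The isomorphism follows from \eqref{main}, Proposition \ref{prop:rho} and Lemma \ref{lem:ss}.

By \cite[\S5]{Ko}, the coefficient of the irreducible character $\chi_t^\nu$ in $\chi_t^b$ is the coefficient of $b$ in $\pi(s_\nu)$. Here $\pi$ is the rim hook projection of \cite{BCF}, taken in the form which kills $s_\nu$ for $\nu_1>n-k$. Encode the other partitions by their columns, as wedge products of $n-k$ vectors $u_j$, $j\ge1$. Then $\pi$ imposes the relations $u_{j+n}=(-1)^{n-k-1}qu_j$. The operator $B_i$ which adds a box of residue $i$ acts as the derivation $u_j\mapsto u_{j+1}$, for $j$ in one class modulo $n$. It descends under $\pi$ to $F_i$, once the nodes are labelled by residues.

The specialisation of $\chi_t^\nu$ has at $F_\bi$ the value given by the coefficient of $s_\nu$ in $B_{i_m}\cdots B_{i_1}1$. So the specialisation of $\chi_t^b$ has at $F_\bi$ the value given by the coefficient of $b$ in $F_\bi1$. It is therefore $\chi^b=[L^b]$.
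\end{proof}

\subsection{Lagrangian and orthogonal Grassmannians}

\begin{proof}[Proof of Theorem \ref{thm:HC}{\rm(i)} and {\rm(ii)}]
Take $X=\LG$, so that $G$ has type $C_{n-1}$ and $A=D_n^{(2)}$. Relabel the nodes along the diagram so that the node of $P$ is $0$ and the affine node is $n-1$. We are then in case (C). The orbit $W\omega$ consists of the vectors $\frac12(\pm1,\dots,\pm1)$. The positions of the minus signs, counted from the right, are the parts of a strict partition.

In this notation $F_i$ acts on $\sigma[\lambda]$ by adding a box in column $i+1$ of the Young diagram of $\lambda$. The coefficient is $c_i$ if the result lies in $\cP_n$, and zero otherwise. We have $c_0=c_{n-1}=1$ and $c_i=2$ for the other nodes. The content of $\sigma[\lambda]$ is the list of column lengths of $\lambda$. So a tableau of this shape has $g=g(\lambda)$ letters equal to $0$ or $n-1$, and $c(\sigma[\lambda])=2^{|\lambda|-g}$.

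Let $D^\lambda$ be the simple module of Proposition \ref{prop:simple}. By Lemma \ref{lem:cs}(ii),
\begin{equation}\label{norm}
\chi^{\sigma[\lambda]}=2^{-\lceil g/2\rceil}[D^\lambda],\qquad[M^\lambda]=2^{g}\chi^{\sigma[\lambda]}\,.
\end{equation}
Part (ii) now follows from \eqref{main} and Proposition \ref{prop:rho}.

For (i) we use the presentations of Kresch and Tamvakis \cite[Thm 1]{KT1}, \cite[Thm 1]{KT2}. They identify both $qH^*(\LG)$ and $qH^*(\OG)$ with
\[
\C[x_1,\dots,x_n]^{S_n}\big/\big(\widetilde Q_{i,i}:1\le i<n\big),
\]
where the $\widetilde Q_\nu$ are the polynomials of Pragacz and Ratajski. For $\LG$ one has $\sigma_\nu=\widetilde Q_\nu$ and $q=2\widetilde Q_n$. For $\OG$ one has $\tau_\nu=2^{-\ell(\nu)}\widetilde Q_\nu$, and $\tau_{(n,\nu)}=\tau_n\tau_\nu$. Thus $\sigma[\lambda]\mapsto2^{g(\lambda)}\tau[\lambda]$ is a ring isomorphism. By \eqref{norm} the classes $[M^\lambda]$ have the restriction coefficients $C^\lambda_{\mu\nu}(\OG)$. Lemma \ref{lem:ss} turns this identity into an isomorphism of modules.
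\end{proof}

\subsection{Virtual characters at generic parameter}
Let $\Gamma$ be the ring spanned by Schur's $P$-functions $P_\nu$, with $\nu$ strict. The series $Q(z)=1+2\sum_{r\ge1}P_rz^r$ satisfies $Q(z)Q(-z)=1$. Each $P_\nu$ is a polynomial with integer coefficients in the $P_r$, by Schur's Pfaffian formula \cite[III.8]{Mac}.

We recall the following from \cite{JN,WW}. The generic Hecke-Clifford superalgebra on $m$ strands is semisimple, with simple modules $S^\nu$ labelled by the strict partitions of $m$. The class $\zeta^\nu=2^{\lfloor\ell(\nu)/2\rfloor}[S^\nu]$ has one weight space of dimension $2^m$ for each standard shifted tableau of shape $\nu$, and the weight records the diagonals of the entries. The Grothendieck group, with the coproduct $\Res$, is dual to $\Gamma$, and $\zeta^\nu$ is dual to $P_\nu$.

Let $\spe:\Gamma^*\to\cR^\Lambda$ be the specialisation map at $v$. It commutes with restriction and induction. A box on the diagonal $c\ge0$ acquires the residue $i\in I$ for which $c\equiv i$ or $c\equiv-1-i$ modulo $2n$. Let $B_iP_\nu$ be the sum of the $P_\mu$ such that $\mu$ is obtained from $\nu$ by adding a box of residue $i$, and put $B_\bi=B_{i_m}\cdots B_{i_1}$. Then
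\begin{equation}\label{sp}
(\spe\zeta)(F_\bi)=2^m\langle\zeta,B_\bi1\rangle\,,\qquad\zeta\in\Gamma^*.
\end{equation}

\begin{lemma}\label{lem:sp}
The map $\spe$ is bijective, and the elements $B_\bi1$ span $\Gamma$.
\end{lemma}
\begin{proof}
All words of $\spe\zeta^\nu$ have the same content, so the image of $\spe$ is graded by content. It is stable under induction from $\cH_m$ to $\cH_{m+1}$, hence under the homogeneous components of this induction. These components generate the irreducible highest weight module $\cR^\Lambda$ from its part of degree zero \cite[Thm 1.1]{Ts}. So $\spe$ is surjective. By Theorem \ref{thm:kac}, $\cR^\Lambda$ has the Hilbert series $\prod_{r\text{ odd}}(1-z^r)^{-1}$, as does $\Gamma$. Hence $\spe$ is also injective, and the second claim follows from \eqref{sp}.
\end{proof}

Set $\zeta[\lambda]=\spe^{-1}[M^\lambda]$. These classes have the restriction coefficients $C^\lambda_{\mu\nu}(\OG)$. Equivalently, the map $\psi(x)=\sum_\lambda\langle\zeta[\lambda],x\rangle\,\tau[\lambda]$ is a ring homomorphism $\Gamma\to qH^*(\OG)$. By definition,
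\begin{equation}\label{lift}
\zeta[\lambda]=\sum_{\nu\text{ strict}}\big(\text{coefficient of $\tau[\lambda]$ in $\psi(P_\nu)$}\big)\,\zeta^\nu\,.
\end{equation}
The next proposition determines $\psi$ and completes the proof of Theorem \ref{thm:HC}.

\begin{proposition}
Put $\tau(z)=1+2\tau_1z+\dots+2\tau_nz^n$. Then
\begin{equation}\label{psi}
\psi(Q(z))=\tau(z)\sum_{k\ge0}(-1)^{(n+1)k}\binom{2k}{k}q^kz^{2nk}\,.
\end{equation}
In particular, the coefficients in \eqref{lift} are integers.
\end{proposition}
\begin{proof}
Each nonzero weight space of $M^\lambda$ has dimension $2^{|\lambda|}$. By \eqref{sp}, $\psi(B_\bi1)$ is $\tau[\lambda]$ if $\bi$ is a tableau of shape $\lambda$, and zero if $\bi$ is not a tableau. By Lemma \ref{lem:sp} this has two consequences. First, $\psi$ intertwines $B_i$ with the operator adding a box in column $i+1$ to the elements of $\cP_n$. Second, $\psi(P_\nu)$ is a multiple of the unique $\tau[\lambda]$ whose content is the residue content of $\nu$, and it is zero if there is no such $\lambda$.

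Apply this to the one-row partition of size $2nk+j$. For $n<j<2n$, the residue $n-1$ occurs in it more often than the residue $0$, so $\psi(P_{2nk+j})=0$. For $0\le j\le n$ the matching partition is $(n^{2k},j)$, so $\psi(P_{2nk+j})$ is a multiple of $q^k\tau_j$. For $1\le j<n$ we have $B_jP_{2nk+j}=P_{2nk+j+1}$. Hence the multiple is the same for all $1\le j\le n$, and
\[
\psi(Q(z))=\alpha+\beta\,\tau(z)
\]
for power series $\alpha,\beta$ in $qz^{2n}$, where $\beta$ has constant term $1$.

The relations of \cite[Thm 1]{KT2} say that $\tau(z)\tau(-z)=1+4(-1)^nqz^{2n}$. So $Q(z)Q(-z)=1$ becomes
\[
\alpha^2+\alpha\beta\,\big(\tau(z)+\tau(-z)\big)+\beta^2\big(1+4(-1)^nqz^{2n}\big)=1\,.
\]
The coefficient of the Schubert class $\tau_2$ gives $\alpha\beta=0$. Hence $\alpha=0$ and $\beta=(1+4(-1)^nqz^{2n})^{-1/2}$, which is \eqref{psi}. Since $\binom{2k}{k}$ is even for $k\ge1$, all $\psi(P_r)$ are integral, and so are all $\psi(P_\nu)$.
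\end{proof}

\begin{example}
Let $n=2$, so that $\OG=\mathbb P^3$ and $q=h^4$. Then $\psi$ sends $P_1,P_2,P_3,P_4$ to $h,h^2,0,-q$, and $P_{3,1}=P_3P_1-P_4$ to $q$. Thus $\zeta[(2,2)]=\zeta^{(3,1)}-\zeta^{(4)}$. Since $\psi(P_8)=3q^2$, the coefficients are not confined to $0,\pm1$ as they are in type $A$.
\end{example}

\subsection{An obstruction for quadrics}
We finish by showing that Theorem \ref{thm:main} cannot in general be restated in terms of subalgebras. A \emph{tower} is a sequence of $\C$-algebras $\mathcal A_m$ with unital homomorphisms $\mathcal A_{m'}\otimes\mathcal A_{m''}\to\mathcal A_{m'+m''}$ satisfying associativity.

\begin{proposition}\label{prop:quadric}
Let $X$ be a quadric of dimension $2j\ge6$. No tower has pairwise non-isomorphic finite-dimensional simple $\mathcal A_{|b|}$-modules $L^b$, $b\in\cB$, whose classes have the restriction coefficients $C^b_{b'b''}$.
\end{proposition}
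\begin{proof}
Let $\sigma_r$ be the Schubert class of degree $r\ne j$, and let $\sigma$ be one of the two classes of degree $j$. We have $h\star\sigma_{2j-2}=\sigma_{2j-1}$ and $h\star\sigma_{2j-1}=\sigma_{2j}+q$. The product $\sigma\star\sigma$ is either $\sigma_{2j}$ or $q$; see \cite{CMP}.

Suppose that a tower exists. The modules $L^{\sigma_{2j}}$ and $L^q$ are then simple and isomorphic over each of the algebras
\[
\mathcal A_{2j-1}\otimes\mathcal A_1,\qquad\mathcal A_1\otimes\mathcal A_{2j-1},\qquad\mathcal A_1\otimes\mathcal A_{2j-2}\otimes\mathcal A_1\,.
\]
By Schur's lemma, an isomorphism over the third algebra is also one over the first two. It therefore commutes with the action of $\mathcal A_j\otimes\mathcal A_j$. But $L^\sigma\otimes L^\sigma$ is a composition factor of exactly one of the two modules, a contradiction.
\end{proof}

The quadric of dimension six is $\OG(4,8)$. So Theorem \ref{thm:HC}(i) has no version with ordinary algebras and simple modules.

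\end{document}
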